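\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}v}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\vv}{\langle v\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for a multispecies Fokker--Planck--Landau system]{A short existence
and uniqueness proof for \\ a nonlocal multispecies Fokker--Planck--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof of global existence is given for the spatially homogeneous multispecies
Fokker--Planck--Landau system of Hu, J\"ungel, and Zamponi, for all interaction exponents and
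all initial data of finite energy and entropy. The velocities and temperatures are computed first,
from a closed system of ordinary differential equations. Each distribution function
is then obtained from a solution to the heat equation by a translation, a dilation, and a
change of time. No approximate problem and no compactness argument is needed.
The solution is unique, and it is smooth for positive times. The $L^2(0,T;H^1)$ regularity
asserted in the original theorem is shown to hold if and only if the initial datum is
square integrable.
\end{abstract}

\maketitle


\section{Introduction}

Collisions in a plasma with $s\in\N$ species are often modeled by Fokker--Planck operators
whose coefficients are tuned to conserve the total momentum and energy \cite{FJHHE22,HHHH25}.
We consider the spatially homogeneous model of Hu, J\"ungel, and Zamponi \cite{HJZ24},
in which the velocity distributions $f_i(v,t)$ solve
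\begin{align}\label{1.eq}
  & \pa_t f_i = \sum_{j=1}^s c_{ji}\diver\bigg(\na f_i + m_i\frac{v-u_{ji}}{T_{ji}}
  f_i\bigg)\quad\mbox{in }\R^3,\ t>0,\\
  & f_i(\cdot,0)=f_i^0\quad\mbox{in }\R^3, \ i=1,\ldots,s. \label{1.ic}
\end{align}
The species interact through their densities, velocities, and temperatures,
\begin{equation}\label{1.mom}
  n_i = \int_{\R^3}f_i\dv, \quad u_i = \frac{1}{n_i}\int_{\R^3}f_i v\dv, \quad
  T_i = \frac{m_i}{3n_i}\int_{\R^3}f_i|v-u_i|^2\dv.
\end{equation}
With $\rho_i=m_in_i$, the coefficients in \eqref{1.eq} are
\begin{align}
  c_{ji} &= \frac{|\log\Lambda|q_i^2q_j^2}{8\pi\eps_0^2m_i^2}
  n_j\bigg(\frac{T_j}{m_j}\bigg)^{\gamma/2}, \label{1.cji} \\
  u_{ji} &= \frac{c_{ji}m_i\rho_i u_i + c_{ij}m_j\rho_j u_j}{c_{ji}m_i\rho_i+c_{ij}m_j\rho_j},
  \label{1.uji} \\
  T_{ji} &= \frac{c_{ji}\rho_i T_i + c_{ij}\rho_j T_j}{c_{ji}\rho_i + c_{ij}\rho_j} +
  \frac{c_{ji}m_i\rho_i c_{ij}m_j\rho_j |u_i - u_j|^2}{3(c_{ji}\rho_i + c_{ij}\rho_j)
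  (c_{ji}m_i\rho_i + c_{ij}m_j\rho_j)}. \label{1.Tji}
\end{align}
The masses $m_i$, the charges $q_i$, and the constants $\eps_0$, $\Lambda$ are positive, and
$\gamma\in\R$ is the interaction exponent. The quotients above are defined only if
$\Lambda\neq 1$ and no $f_i^0$ vanishes identically, so we assume this throughout.

The existence of global weak solutions was established in \cite[Theorem 1]{HJZ24} by means of
three nested approximations, a Leray--Schauder argument, and three passages to the limit.
Uniqueness of weak solutions was left open there. We are not aware of another existence proof
for \eqref{1.eq}--\eqref{1.Tji}, but the ingredients of the one given below have clear precedents.
Habbershaw, Glasby, Haack, Hauck, and Wise \cite{HGHHW23} solved the moment equations of a
multispecies BGK model globally, using energy conservation and a minimum principle for the
temperatures. Habbershaw, Hauck, Hu, and Haack \cite{HHHH25} derived the moment equations for
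Fokker--Planck models of the form \eqref{1.eq}, assuming smooth and rapidly decaying solutions,
and remarked that the same argument applies to them. Lemma \ref{lem.ode} below carries out
this remark. The device of linearizing an equation by computing its moments first was used by
Villani \cite{Vil98} for the Landau equation with Maxwellian molecules, by Kiessling and
Lancellotti \cite{KiLa06} for the single-species version of \eqref{1.eq}, and recently by
Kim, Park, and Shim \cite{KPS26} for a Fokker--Planck equation with covariance-dependent drift.
The reduction of a linear Fokker--Planck equation to the heat equation is classical
\cite{Cha43}; for time-dependent coefficients, see also \cite{LoTo05}.
Our contribution is to combine these ideas into a complete proof for
\eqref{1.eq}--\eqref{1.Tji}, including uniqueness and the sharp regularity.

To state the result, we collect the terms in \eqref{1.eq}:
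\begin{equation}\label{1.lin}
  \pa_t f_i = D_i\Delta f_i + \diver\big((a_iv-b_i)f_i\big),
\end{equation}
where
\begin{equation}\label{1.Dab}
  D_i = \sum_{j=1}^s c_{ji}, \quad a_i = \sum_{j=1}^s\lambda_{ji}, \quad
  b_i = \sum_{j=1}^s\lambda_{ji}u_{ji}, \quad \lambda_{ji} = \frac{m_ic_{ji}}{T_{ji}}.
\end{equation}
Let $\vv=(1+|v|^2)^{1/2}$. We call $f=(f_1,\ldots,f_s)$ a {\em weak solution} on $(0,T)$ if
the functions $f_i\in L^\infty(0,T;L^1(\R^3;\vv^2\dv))$ are nonnegative, $n_i(t)>0$ for a.e.\ $t$,
the coefficients $D_i$, $a_i$, $b_i$ computed from $f$ belong to $L^1(0,T)$, and
\begin{equation}\label{1.weak}
  \int_0^T\int_{\R^3}f_i\big(\pa_t\phi + D_i\Delta\phi - (a_iv-b_i)\cdot\na\phi\big)\dv\dd t
  + \int_{\R^3}f_i^0\phi(\cdot,0)\dv = 0
\end{equation}
for all $\phi\in C_c^\infty(\R^3\times[0,T))$. As usual, $W^{-1,1}(\R^3)$ consists of the
distributions $g_0+\diver g$ with integrable $g_0$ and $g$.

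\begin{theorem}\label{thm.ex}
Let $\gamma\in\R$, and let $f_i^0\in L^1(\R^3;\vv^2\dv)$ be nonnegative functions with
$\int_{\R^3}f_i^0\log f_i^0\dv<\infty$ for $i=1,\ldots,s$. Then, for every $T>0$, problem
\eqref{1.eq}--\eqref{1.Tji} has exactly one weak solution on $(0,T)$. It is smooth and positive
for $t>0$, and the following statements hold for $i,j=1,\ldots,s$.
\begin{enumerate}[\rm (i)]
\item There are constants $c,C>0$, independent of $T$, such that
$$
  c\le T_{ji}(t)\le C, \quad c\le c_{ji}(t)\le C, \quad |u_{ji}(t)|\le C
  \quad\mbox{for }t\in[0,T].
$$
\item The solution has the regularity
\begin{align*}
  & f_i\in C^0([0,T];L^1(\R^3))\cap L^\infty(0,T;L^1(\R^3;\vv^2\dv)), \quad
  \sqrt{f_i}\in L^2(0,T;H^1(\R^3)), \\
  & f_i\log f_i\in L^\infty(0,T;L^1(\R^3)), \quad \pa_tf_i\in L^2(0,T;W^{-1,1}(\R^3)).
\end{align*}
\item We have $f_i\in L^2(t_0,T;H^1(\R^3))$ for all $0<t_0<T$. Moreover,
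$f_i\in L^2(0,T;H^1(\R^3))$ if and only if $f_i^0\in L^2(\R^3)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\rm
The hypotheses are those of \cite[Theorem 1]{HJZ24}. All conclusions of that theorem
are contained in (i) and (ii), except for one: it also asserts $f_i\in L^2(0,T;H^1(\R^3))$,
without assuming $f_i^0\in L^2(\R^3)$. {\em In this generality, that assertion is false.}
The function $f_i^0(v)=|v|^{-2}\mathrm{1}_{\{|v|<1\}}$ has finite mass, energy, and entropy,
but it is not square integrable. A solution with the properties listed in \cite{HJZ24} is
a weak solution in the above sense, so uniqueness and (iii) rule it out for this datum.
Part (iii) proves the assertion for all data for which it is true.
The gradient bounds that are uniform in the last approximation parameter in
\cite[Lemma 12]{HJZ24} concern $\na\sqrt{f_i}$ in $L^2(0,T;L^2(\R^3))$ and $\na f_i$ in
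$L^2(0,T;L^1(\R^3))$. We obtain both without any additional assumption.
\qed
\end{remark}

The proof has two steps. First, the moments \eqref{1.mom} obey a closed system of ordinary
differential equations, which can be solved before $f$ is known. Its solution is global
because the energy is constant and the smallest temperature cannot decrease. Second, with the
coefficients thus determined, \eqref{1.lin} is the heat equation in moving coordinates.
This gives the formula
$$
  f_i(v,t) = R(t)^3\big(e^{\tau(t)\Delta}f_i^0\big)\big(u_i(0)+R(t)(v-u_i(t))\big),
$$
with explicit functions $R$ and $\tau$ depending on $i$. A short computation shows that
$f_i$ has the prescribed moments, so no fixed-point argument for $f$ is required.
All regularity properties are inherited from the heat equation.

We add some comments on the scope of the method. The finite entropy of the data is not used for
existence and uniqueness; it enters only in (ii). The exponent $\gamma$ plays no role,
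since \eqref{1.cji} may be replaced by any smooth positive functions of the temperatures.
On the other hand, spatial homogeneity is essential, as the moment equations do not close in the
presence of transport.

Section \ref{sec.mom} deals with the moment equations, and Theorem \ref{thm.ex} is proved in
Section \ref{sec.ex}. The facts about the heat equation that we need are proved in
Appendix \ref{sec.heat}.


\section{The moment equations and their properties}\label{sec.mom}

Let $n_i$, $u_i^0$, $T_i^0$ be the moments \eqref{1.mom} of $f_i^0$. Note that $T_i^0>0$, since
$f_i^0\dv$ is not concentrated at a point. With these fixed values of $n_i$, formulas
\eqref{1.cji}--\eqref{1.Tji} and \eqref{1.Dab} define smooth functions of $(u_k,T_k)_{k=1}^s$ on
the open set $\Omega=(\R^3\times(0,\infty))^s$. The functions $c_{ji}$, $T_{ji}$, and
$\lambda_{ji}$ are positive on $\Omega$, and
\begin{equation}\label{2.T}
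  T_{ji}=T_{ij}\ge\min\{T_i,T_j\}.
\end{equation}
We consider in $\Omega$ the initial-value problem
\begin{align}
  u_i' &= b_i-a_iu_i = \sum_{j=1}^s\lambda_{ji}(u_{ji}-u_i), & u_i(0)&=u_i^0, \label{2.u} \\
  T_i' &= 2m_iD_i-2a_iT_i = 2\sum_{j=1}^s\lambda_{ji}(T_{ji}-T_i), & T_i(0)&=T_i^0. \label{2.Ti}
\end{align}
It arises formally from testing \eqref{1.lin} with $v$ and $|v|^2$, but the existence proof does
not rely on this derivation.

\begin{lemma}[Global solvability]\label{lem.ode}
Problem \eqref{2.u}--\eqref{2.Ti} has a unique solution on $[0,\infty)$. It is smooth and
stays in a compact subset of $\Omega$. In particular, the bounds in Theorem \ref{thm.ex}\,{\rm (i)}
hold along this solution.
\end{lemma}

\begin{proof}
The Picard--Lindel\"of theorem provides a unique maximal solution, which is smooth.

{\em Step 1: Lower bound.} The function $\theta=\min_kT_k$ is locally Lipschitz continuous.
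Let $t>0$ be a point at which it is differentiable, and choose $i$ with $T_i(t)=\theta(t)$. The
nonnegative function $T_i-\theta$ vanishes at $t$. Hence, by \eqref{2.Ti} and \eqref{2.T},
$$
  \theta'(t) = T_i'(t) = 2\sum_{j=1}^s\lambda_{ji}(t)\big(T_{ji}(t)-\theta(t)\big)\ge 0.
$$
It follows that $\theta\ge\theta(0)>0$.

{\em Step 2: Upper bound.} The energy $E=\sum_{i=1}^s(\rho_i|u_i|^2+3n_iT_i)$ satisfies
$$
  E' = 2\sum_{i,j=1}^s\frac{e_{ji}}{T_{ji}}, \quad\mbox{where }
  e_{ji} = c_{ji}m_i\rho_i(u_{ji}-u_i)\cdot u_i + 3c_{ji}\rho_i(T_{ji}-T_i).
$$
With the symmetric quantity
$\mu_{ij}=c_{ji}m_i\rho_ic_{ij}m_j\rho_j/(c_{ji}m_i\rho_i+c_{ij}m_j\rho_j)$, definitions
\eqref{1.uji} and \eqref{1.Tji} read as
\begin{align*}
  c_{ji}m_i\rho_i(u_{ji}-u_i) &= \mu_{ij}(u_j-u_i), \\
  3c_{ji}\rho_i(T_{ji}-T_i) + 3c_{ij}\rho_j(T_{ij}-T_j) &= \mu_{ij}|u_i-u_j|^2.
\end{align*}
Therefore,
$$
  e_{ji}+e_{ij} = \mu_{ij}\big((u_j-u_i)\cdot u_i + (u_i-u_j)\cdot u_j + |u_i-u_j|^2\big) = 0,
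$$
and the symmetry of $T_{ji}$ gives $E'=0$.

Thus the solution remains in the compact set $\{\theta\ge\theta(0),\ E\le E(0)\}\subset\Omega$,
and so it is global. On this set, the continuous functions $c_{ji}^{\pm 1}$, $T_{ji}^{\pm 1}$,
and $u_{ji}$ are bounded.
\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

In this section, $u_i(t)$ and $T_i(t)$ denote the solution from Lemma \ref{lem.ode}, and
$D_i(t)$, $a_i(t)$, $b_i(t)$ are the coefficients \eqref{1.Dab} evaluated along it.

\subsection{Existence of a solution}

Fix $i$. Let $G_\tau(y)=(4\pi\tau)^{-3/2}e^{-|y|^2/(4\tau)}$ be the heat kernel, and set
$h(\tau)=G_\tau*f_i^0$ for $\tau>0$ and $h(0)=f_i^0$. Then $h\in C^0([0,\infty);L^1(\R^3))$,
and $h$ is a smooth positive solution to $\pa_\tau h=\Delta h$ for $\tau>0$. We introduce
$$
  R(t) = \exp\int_0^ta_i(r)\dd r, \quad \tau(t) = \int_0^tD_i(r)R(r)^2\dd r, \quad
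  y(v,t) = u_i^0+R(t)(v-u_i(t)),
$$
and define
\begin{equation}\label{3.f}
  f_i(v,t) = R(t)^3h\big(y(v,t),\tau(t)\big).
\end{equation}
This function is smooth and positive for $t>0$, and $f_i(0)=f_i^0$. Since translations and
dilations act continuously on $L^1(\R^3)$, we have $f_i\in C^0([0,\infty);L^1(\R^3))$.

{\em Step 1: $f_i$ solves \eqref{1.lin}.} By \eqref{2.u},
\begin{equation}\label{3.y}
  \pa_ty = a_iR(v-u_i) - R(b_i-a_iu_i) = R(a_iv-b_i), \quad \tau'=D_iR^2.
\end{equation}
As $\na f_i=R^4\na_yh$ and $\Delta f_i=R^5\Delta_yh$, the chain rule gives, for $t>0$,
$$
  \pa_tf_i = 3a_if_i + (a_iv-b_i)\cdot\na f_i + D_i\Delta f_i
  = \diver\big((a_iv-b_i)f_i\big) + D_i\Delta f_i.
$$

{\em Step 2: $f_i$ has the moments $n_i$, $u_i$, $T_i$.} The kernel $G_\tau$ has mass one,
mean zero, and second moment $6\tau$. Hence $h(\tau)$ has density $n_i$, velocity $u_i^0$, and
temperature $T_i^0+2m_i\tau$. Because of $f_i\dv=h\,\dy$ and $v-u_i=(y-u_i^0)/R$, the function
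$f_i(t)$ has density $n_i$, velocity $u_i(t)$, and temperature $(T_i^0+2m_i\tau(t))/R(t)^2$.
The last expression equals $T_i(t)$, since \eqref{2.Ti} yields
$$
  (R^2T_i)' = R^2(T_i'+2a_iT_i) = 2m_iD_iR^2 = 2m_i\tau'.
$$

We perform this construction for every $i$. By Step 2, the coefficients computed from
$f=(f_1,\ldots,f_s)$ are exactly those used in Step 1. So $f$ solves the nonlinear system
\eqref{1.eq} classically for $t>0$, and it attains the initial data in $L^1(\R^3)$. Integration
by parts gives \eqref{1.weak}. Step 2 and Lemma \ref{lem.ode} also imply that
$f_i\in L^\infty(0,\infty;L^1(\R^3;\vv^2\dv))$ and that (i) holds. Thus $f$ is a weak solution on
every interval $(0,T)$.

\subsection{Regularity}

On $[0,T]$, the functions $R\ge 1$ and $\tau'$ are bounded from above and below by positive
constants. A change of variables in \eqref{3.f} shows that
\begin{align*}
  \|f_i\log f_i\|_{L^1(\R^3)} &\le \|h\log h\|_{L^1(\R^3)} + 3n_i\log R, &
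  \|\na\sqrt{f_i}\|_{L^2(\R^3)}^2 &= R^2\|\na\sqrt{h}\|_{L^2(\R^3)}^2, \\
  \|f_i\|_{L^2(\R^3)}^2 &= R^3\|h\|_{L^2(\R^3)}^2, &
  \|\na f_i\|_{L^2(\R^3)}^2 &= R^5\|\na h\|_{L^2(\R^3)}^2,
\end{align*}
where $f_i$ is evaluated at $t$ and $h$ at $\tau(t)$. Therefore, Lemma \ref{lem.heat} in
Appendix \ref{sec.heat} with $S=\tau(T)$ gives (iii) and the assertions on $f_i\log f_i$ and
$\sqrt{f_i}$ in (ii). Finally, by the Cauchy--Schwarz inequality,
$$
  \|\na f_i\|_{L^1(\R^3)}\le 2\sqrt{n_i}\,\|\na\sqrt{f_i}\|_{L^2(\R^3)}.
$$
Hence the flux $D_i\na f_i+(a_iv-b_i)f_i$ lies in $L^2(0,T;L^1(\R^3))$, and its divergence
$\pa_tf_i$ lies in $L^2(0,T;W^{-1,1}(\R^3))$. This completes the proof of (i)--(iii).

\subsection{Uniqueness}

Let $\widetilde f$ be any weak solution on $(0,T)$. We mark its moments and coefficients
by a tilde. Choose $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ near the origin, and set
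$\chi_k(v)=\chi(v/k)$ for $k\in\N$.

{\em Step 1: The coefficients coincide.} Let $\psi$ be a polynomial of degree at most two. Then
$$
  |\psi\chi_k|+\vv|\na(\psi\chi_k)|+|\Delta(\psi\chi_k)|\le C\vv^2
$$
uniformly in $k$. We use $\phi=\zeta(t)\psi(v)\chi_k(v)$ with $\zeta\in C_c^\infty([0,T))$ in
\eqref{1.weak} and let $k\to\infty$. This is allowed by dominated convergence, since
$(1+\widetilde D_i+\widetilde a_i+|\widetilde b_i|)\vv^2\widetilde f_i$ is integrable on
$\R^3\times(0,T)$. We find that $\int_{\R^3}\widetilde f_i\psi\dv$ agrees a.e.\ with an absolutely
continuous function on $[0,T]$ that has the initial value $\int_{\R^3}f_i^0\psi\dv$ and satisfies
$$
  \frac{\dd}{\dd t}\int_{\R^3}\widetilde f_i\psi\dv = \int_{\R^3}\widetilde f_i
  \big(\widetilde D_i\Delta\psi-(\widetilde a_iv-\widetilde b_i)\cdot\na\psi\big)\dv.
$$
The choices $\psi=1,v,|v|^2$ and the identity
$\int_{\R^3}\widetilde f_i|v|^2\dv=\widetilde n_i(|\widetilde u_i|^2+3\widetilde T_i/m_i)$ give
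$$
  \widetilde n_i=n_i, \quad \widetilde u_i'=\widetilde b_i-\widetilde a_i\widetilde u_i, \quad
  \widetilde T_i'=2m_i\widetilde D_i-2\widetilde a_i\widetilde T_i \quad\mbox{a.e.\ in }(0,T).
$$
In particular, $\widetilde T_i(t)\ge T_i^0\exp(-2\int_0^t\widetilde a_i\dd r)>0$ on $[0,T]$. So
$(\widetilde u_i,\widetilde T_i)_{i=1}^s$ is a solution to \eqref{2.u}--\eqref{2.Ti} in $\Omega$,
and it is the one from Lemma \ref{lem.ode}. Thus $\widetilde f_i$ and $f_i$ satisfy
\eqref{1.weak} with the same coefficients.

{\em Step 2: The solutions coincide.} Let $S=\tau(T)$, and define $w\in L^\infty(0,S;L^1(\R^3))$ by
$(\widetilde f_i-f_i)(v,t)=R(t)^3w(y(v,t),\tau(t))$. For $\varphi\in C_c^\infty(\R^3\times[0,S))$,
the function $\phi(v,t)=\varphi(y(v,t),\tau(t))$ is admissible in \eqref{1.weak}, and \eqref{3.y}
shows that
$$
  \pa_t\phi+D_i\Delta\phi-(a_iv-b_i)\cdot\na\phi=\tau'(\pa_\tau\varphi+\Delta_y\varphi).
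$$
Subtracting the two weak formulations, we obtain
$\int_0^S\int_{\R^3}w(\pa_\tau\varphi+\Delta_y\varphi)\dy\dd\tau=0$. We choose
$\varphi=\zeta(\tau)e^{|\xi|^2\tau-\mathrm{i}\xi\cdot y}\chi_k(y)$ with $\xi\in\R^3$ and
$\zeta\in C_c^\infty([0,S))$ and let $k\to\infty$. Then the Fourier transform of $w$ satisfies
$$
  \int_0^S\zeta'(\tau)e^{|\xi|^2\tau}\widehat w(\xi,\tau)\dd\tau = 0.
$$
Every function in $C_c^\infty((0,S))$ is of the form $\zeta'$, so $\widehat w(\xi,\tau)=0$ for
a.e.\ $\tau$. Applying this to all $\xi\in\mathbb{Q}^3$ and using the continuity of $\widehat w$ in
$\xi$, we conclude that $w=0$. Theorem \ref{thm.ex} is proved. \qed


\begin{appendix}

\section{Estimates for the heat equation}\label{sec.heat}

The following facts are classical. The bound for $\na\sqrt h$ is a consequence of de Bruijn's
identity \cite{Sta59}. We include the proofs to keep the argument self-contained.

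\begin{lemma}\label{lem.heat}
Let $h^0\in L^1(\R^3;\langle y\rangle^2\dy)$ be nonnegative and not identically zero, with
$\int_{\R^3}h^0\log h^0\dy<\infty$. Let $h(\tau)=G_\tau*h^0$ and $0<\sigma<S$. Then
$$
  h\log h\in L^\infty(0,S;L^1(\R^3)), \quad \sqrt h\in L^2(0,S;H^1(\R^3)), \quad
  h\in L^\infty(\sigma,S;H^1(\R^3)).
$$
Moreover, $h\in L^2(0,S;H^1(\R^3))$ if and only if $h^0\in L^2(\R^3)$.
\end{lemma}

\begin{proof}
By Young's convolution inequality, $h$ and all its derivatives in $y$ are bounded in
$L^1(\R^3)\cap L^\infty(\R^3)$ uniformly for $\tau\in[\sigma,S]$. This gives
$h\in L^\infty(\sigma,S;H^1(\R^3))$.

{\em Step 1: Entropy.} For $z>0$, we have
$$
  -z\log z = z|y|^2+z\log(e^{-|y|^2}/z)\le z|y|^2+e^{-|y|^2}.
$$
Since the second moment of $h(\tau)$ is bounded on $[0,S]$, the negative part of $h\log h$ is
bounded in $L^1(\R^3)$, also at $\tau=0$. The positive part $\Phi(z)=\max\{0,z\log z\}$ is convex.
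Hence Jensen's inequality gives $\Phi(h(\tau))\le G_\tau*\Phi(h^0)$ and
$\int_{\R^3}\Phi(h(\tau))\dy\le\int_{\R^3}\Phi(h^0)\dy<\infty$.

{\em Step 2: Fisher information.} For $0<\eta<1$, the function $\Phi_\eta(z)=z\log(z+\eta)$
satisfies $|\Phi_\eta(z)|\le z+|z\log z|$ and $\Phi_\eta''(z)\ge 1/(z+\eta)$. As $\Phi_\eta'(h)$
and $\Phi_\eta''(h)$ are bounded for $\tau\in[\sigma,S]$, we may multiply the heat equation by
$\Phi_\eta'(h)$ and integrate by parts:
$$
  \int_\sigma^S\int_{\R^3}\frac{|\na h|^2}{h+\eta}\dy\dd\tau
  \le \int_{\R^3}\big(\Phi_\eta(h(\sigma))-\Phi_\eta(h(S))\big)\dy
  \le 2\sup_{0<\tau\le S}\int_{\R^3}(h+|h\log h|)\dy.
$$
The right-hand side is finite by Step 1 and does not depend on $\eta$ or $\sigma$. Monotone
convergence as $\eta,\sigma\to 0$ yields $\na\sqrt h\in L^2(0,S;L^2(\R^3))$. Since the mass of $h$
is constant, $\sqrt h\in L^2(0,S;H^1(\R^3))$.

{\em Step 3: The $H^1$ norm.} With the unitary Fourier transform,
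$\widehat h(\xi,\tau)=e^{-\tau|\xi|^2}\widehat{h^0}(\xi)$. The theorems of Plancherel and Tonelli give
$$
  2\int_0^S\|\na h\|_{L^2(\R^3)}^2\dd\tau
  = \int_{\R^3}\big(1-e^{-2S|\xi|^2}\big)|\widehat{h^0}(\xi)|^2\dd\xi.
$$
Because $\widehat{h^0}$ is bounded, the right-hand side is finite if and only if
$\widehat{h^0}\in L^2(\R^3)$, that is, if and only if $h^0\in L^2(\R^3)$. In this case, also
$\|h(\tau)\|_{L^2(\R^3)}\le\|h^0\|_{L^2(\R^3)}$.
\end{proof}

\end{appendix}


\begin{thebibliography}{11}

\bibitem{Cha43} S.~Chandrasekhar. Stochastic problems in physics and astronomy.
{\em Rev. Mod. Phys.} 15 (1943), 1--89.

\bibitem{FJHHE22} M.~Francisquez, J.~Juno, A.~Hakim, G.~Hammett, and D.~Ernst. Improved
multispecies Dougherty collisions. {\em J. Plasma Phys.} 88 (2022), 905880303.

\bibitem{HGHHW23} E.~Habbershaw, R.~Glasby, J.~Haack, C.~Hauck, and S.~Wise. Asymptotic relaxation
of moment equations for a multi-species, homogeneous BGK model. arXiv:2310.12885, 2023.

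\bibitem{HHHH25} E.~Habbershaw, C.~Hauck, J.~Hu, and J.~Haack. A nonlinear, conservative, entropic
Fokker--Planck model for multi-species collisions. {\em J. Stat. Phys.} 192 (2025), no.~59.
arXiv:2404.11775.

\bibitem{HJZ24} J.~Hu, A.~J\"ungel, and N.~Zamponi. Global weak solutions for a nonlocal
multispecies Fokker--Planck--Landau system. {\em Kinet. Relat. Models} (2024),
doi:10.3934/krm.2024007. Statements and numbering are quoted from the preprint arXiv:2305.17447.

\bibitem{KiLa06} M.~Kiessling and C.~Lancellotti. The linear Fokker--Planck equation for the
Ornstein--Uhlenbeck process as an (almost) nonlinear kinetic equation for an isolated $N$-particle
system. {\em J. Stat. Phys.} 123 (2006), 525--546.

\bibitem{KPS26} D.~Kim, H.~Park, and W.~Shim. Equilibrium selection and sharp convergence rates for
a nonlinear Fokker--Planck equation with simplex-volume interactions. arXiv:2609.16978, 2026.

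\bibitem{LoTo05} B.~Lods and G.~Toscani. Long-time behavior of nonautonomous Fokker--Planck
equations and cooling of granular gases. {\em Ukr. Mat. Zh.} 57 (2005), 778--789.

\bibitem{Sta59} A.~Stam. Some inequalities satisfied by the quantities of information of Fisher and
Shannon. {\em Inform. Control} 2 (1959), 101--112.

\bibitem{Vil98} C.~Villani. On the spatially homogeneous Landau equation for Maxwellian molecules.
{\em Math. Models Methods Appl. Sci.} 8 (1998), 957--983.

\end{thebibliography}

\end{document}
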